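# Weighted-to-Unweighted Matroid Intersection by Double Counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dudeja and Grilnberger showed that every α-approximation for unweighted matroid intersection yields an α(1−ε)-approximation for the weighted problem, in the query, streaming and one-way communication models. We give a short, self-contained proof. We solve one unweighted instance at every dyadic scale and decode all the answers together. The analysis consists of two geometric sums and a three-line auction, and uses no min–max theorem. It also reduces the blow-up in instance size from $\varepsilon^{-O(1/\varepsilon)}$ to $2^{O(1/\varepsilon)}$.

## 1. Introduction

Let $M_1,M_2$ be matroids of ranks $r_1,r_2$ on a set $E$ of $n$ elements, and let $r$ be the largest size of a common independent set. Given weights $w:E\to\mathbb R_{>0}$, let $\mathrm{OPT}$ be the largest weight of a common independent set, and let $W=w_{\max}/w_{\min}$.

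We write $f(X)=\sum_{e\in X}f(e)$. Logarithms are binary, and inside $O(\cdot)$ we read $\log W$ as $\max(1,\log W)$. Cost bounds are nondecreasing in their arguments. Streaming space is counted in words and includes the output.

### Previous work

Put $\gamma=\lceil(1/\varepsilon)^{1/\varepsilon}\rceil$. Dudeja and Grilnberger [DG] convert any unweighted α-approximation into a weighted α(1−ε)-approximation, preserving determinism. The formal statements of their main result (Theorem 3.26 and Lemmas 4.5 and 4.11) give these costs.

| Model | Unweighted cost | Weighted cost in [DG] |
|---|---|---|
| Independence or rank queries | $T(n,r)$ | $O\big((T(\gamma n,\gamma r)+\gamma^3r/\varepsilon^3)\log W\big)$ |
| Space, with $p$ passes | $S(n,r_1,r_2,r)$ | $O\big(S(\gamma n,\gamma r_1,\gamma r_2,\gamma r)\,\varepsilon^{-1}\log W\big)$ |
| One-way communication | $C(n,r)$ | $O\big(C(\gamma n,\gamma r)\log W\big)$ |

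Theirs is the only proof of this theorem that I know. It follows the framework of [BDL] for bipartite matching and has five stages:

1. Delete bands of weights to create gaps, trying all shifts, as in [GP].
2. Rescale and round each remaining weight class.
3. Unfold each class into an unweighted instance. Correctness rests on integral, chain-supported optimal duals of the matroid intersection LP.
4. Recover a weighted solution in each class by an auction.
5. Merge the classes greedily, bounding the loss by an induction on circuits.

Other results do not cover the same ground. The reduction of Crouch and Stubbs [CS] loses a factor of two, and that of Huang, Kakimura and Kamiyama [HKK] is adaptive. For matchings with α close to 1, overlapping weight windows give a polynomial dependence on $1/\varepsilon$ [BCD+, C]. There are also recent direct $(1-\varepsilon)$-approximations for weighted matroid intersection, using $O(\varepsilon^{-1}n\log n)$ rank queries [HK] or $O(\varepsilon^{-2}n\log^2n)$ independence queries [T]. These are not reductions and do not give the streaming or communication statements.

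### What is new

**Theorem 1.** Let $0<\varepsilon<1$, and put
$$k=\lceil 7/\varepsilon\rceil,\qquad K=2^k,\qquad L=k+\log W.$$
Every α-approximation algorithm $\mathcal A$ for unweighted matroid intersection yields an α(1−ε)-approximation algorithm $\mathcal A'$ for weighted matroid intersection, with the following costs.

* **(a)** If $\mathcal A$ makes $T(n,r)$ independence (respectively, rank) queries, then $\mathcal A'$ makes at most $LK\cdot T(Kn,2Kr)+O(k^3K^2rL)$ queries of the same kind.
* **(b)** If $\mathcal A$ uses $p$ passes and space $S(n,r_1,r_2,r)$, then $\mathcal A'$ uses $p$ passes and space $O(L\cdot S(Kn,Kr_1,Kr_2,2Kr))$.
* **(c)** If $\mathcal A$ is a one-way protocol with message size $C(n,r)$, then $\mathcal A'$ is one with message size $O(L\cdot C(Kn,2Kr))$. One further integer is sent if the weight range is not known in advance.

If $\mathcal A$ is deterministic, so is $\mathcal A'$.

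This is the theorem of [DG] with blow-up $2^{O(1/\varepsilon)}$ in place of $\gamma$. Section 5 compares the bounds term by term.

The main contribution is the proof. Each element of an optimal solution is counted at about $k$ scales (Lemma 2). Each unit of dual weight can pay for the unweighted answers at only about $k$ scales (Lemma 3). The errors in both counts are geometric series, so they cost $O(1)$ scales out of $k$. One auction then turns the dual bound into a solution (Lemma 4). No gaps, shifts, rounding lemma, LP duality or merging step are needed.

Several ingredients are borrowed, although no outside theorem is used. Unfolding is due to Kao, Lam, Sung and Ting [KLST] for graphs and to [DG] for matroids. Overlapping windows appear in [BCD+, C], where they are analysed through alternating paths. Our covers are Frank's weight splittings [F], relaxed to an inequality.

The auction is a form of the Kelso–Crawford process [KC] and of the batch auction of Blikstad and Tu [BT], which [DG] also adapt. We stop it according to the *weight* of the rejected elements rather than their number. This lets one run handle all scales.

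## 2. The unweighted instances

For each *scale* $i\in\mathbb Z$, define
$$E_i=\big\{(e,s,t)\;:\;e\in E,\ \ s,t\in\mathbb Z_{\ge1},\ \ s+t=\lfloor w(e)/2^i\rfloor<K\big\}.$$
Triples with the same $s$ form a *row*, and triples with the same $t$ form a *column*. An element $e$ occurs at most once in each row and each column of $E_i$. Declare a set $X\subseteq E_i$ to be

* independent in $M_1^i$ if the elements occurring in each row of $X$ are independent in $M_1$;
* independent in $M_2^i$ if the elements occurring in each column of $X$ are independent in $M_2$.

Each $M_j^i$ is a direct sum of fewer than $K$ restrictions of $M_j$, so it is a matroid. Let $\mu_i$ be the largest size of a common independent set of $M_1^i$ and $M_2^i$. Only finitely many $E_i$ are nonempty.

**The reduction** runs $\mathcal A$ on each nonempty instance $(M_1^i,M_2^i)$ and decodes the answers as in Section 3.

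**Lemma 2.** $\displaystyle\sum_i2^i\mu_i\ \ge\ (k-3)\,\mathrm{OPT}$.

*Proof.* Let $I$ be an optimal solution. At each scale, the triples of the elements of $I$ form a common independent set, since every row and column sees a subset of $I$.

Fix $e\in I$. Exactly $k-1$ scales satisfy $2\le w(e)/2^i<K$. At each of them, $e$ has $\lfloor w(e)/2^i\rfloor-1\ge w(e)/2^i-2$ triples. These values $2^i$ are distinct powers of two that are at most $w(e)/2$, so their sum is at most $w(e)$. Counting a triple at scale $i$ with weight $2^i$, the element $e$ therefore contributes at least $(k-1)w(e)-2w(e)$. ∎

## 3. Decoding

Let $J_i$ be any common independent set of $M_1^i$ and $M_2^i$, for each $i$. Let $U\subseteq E$ be the set of elements occurring in some $J_i$, and define
$$V=\frac1{k+2}\sum_i2^i|J_i|,\qquad v(e)=\max\big\{(s+t)2^i:\ i\in\mathbb Z,\ (e,s,t)\in J_i\big\}\quad(e\in U).$$
Then $v\le w$ on $U$. We use $v$ because it can be read off from the answers, so the original weights need not be stored or sent.

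We will find a common independent set in $U$ of weight almost $V$. If $V=0$, we return the empty set, so assume $V>0$.

### Greedy sets

For $x:U\to\mathbb R_{\ge0}$, let $G_j(x)$ be the output of the greedy algorithm in $M_j$. It scans the elements with $x(e)>0$ in decreasing order of $x$, breaking ties by one fixed order. It keeps each element that preserves independence, using at most $|U|$ queries in all.

Greedy keeps a basis of every prefix of the scan. In particular, it keeps a scanned element exactly when the earlier elements do not span it. This gives two facts.

* **(G1)** For $\theta>0$, an $M_j$-independent subset of $\{e:x(e)\ge\theta\}$ has at most $|\{f\in G_j(x):x(f)\ge\theta\}|$ elements. Indeed, $\{e:x(e)\ge\theta\}$ is a prefix.
* **(G2)** If $e\in G_j(x)$, $0\le x'\le x$ and $x'(e)=x(e)$, then $e\in G_j(x')$. Indeed, the set of elements scanned before $e$ can only shrink.

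### Covers

A *cover* is a pair $x,y:U\to\mathbb R_{\ge0}$ with $x+y\ge v$. Its *cost* is $x(G_1(x))+y(G_2(y))$.

**Lemma 3.** Every cover costs at least $V$.

*Proof.* Put $A=G_1(x)$ and $B=G_2(y)$. Every $(e,s,t)\in J_i$ satisfies $x(e)+y(e)\ge(s+t)2^i$, so
$$x(e)\ge s2^i\qquad\text{or}\qquad y(e)\ge t2^i.$$
Let $a_i$ and $b_i$ count the triples of $J_i$ satisfying the first and the second inequality, respectively. Thus $|J_i|\le a_i+b_i$. Applying (G1) to each row of $J_i$ gives
$$a_i\le\sum_{s=1}^{K}\big|\{f\in A:x(f)\ge s2^i\}\big|=\sum_{f\in A}\min\big(K,\lfloor x(f)/2^i\rfloor\big).$$

For every $z>0$ we have
$$\sum_{i\in\mathbb Z}2^i\min\big(K,\lfloor z/2^i\rfloor\big)\le(k+2)z.$$
Indeed, the terms with $2^i>z$ vanish. The $k$ terms with $z/K<2^i\le z$ are each at most $z$. The remaining terms sum to at most $K\sum_{2^i\le z/K}2^i\le2z$.

Hence $\sum_i2^ia_i\le(k+2)\,x(A)$. The same argument with columns gives $\sum_i2^ib_i\le(k+2)\,y(B)$. Add the two bounds. ∎

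### The auction

Start with $x=v$ and $y=0$, and repeat the following round.

1. Let $A=G_1(x)$. For each $e\in A$, set $y(e)\leftarrow(1+\frac1k)v(e)-x(e)$.
2. Let $B=G_2(y)$. If $v(A\setminus B)\le V/k$, return $B$.
3. *Reject* each $e\in A\setminus B$: set $x(e)\leftarrow x(e)-v(e)/k$.

**Lemma 4.** The auction stops within $O(k^3K)$ rounds. It returns a common independent set $B$ of $M_1$ and $M_2$ with $v(B)\ge\frac{k-1}{k+1}V$.

*Proof.* **The pair $(x,y)$ is always a cover.** The value $x(e)$ is an integer multiple of $v(e)/k$ and is lowered only when positive, so $x\ge0$. Since $x$ never increases, $y$ never decreases, and so $y\ge0$. Initially $x+y=v$. Each round changes values only on $A$, where step 1 makes $x+y=(1+\frac1k)v$ and step 3 subtracts at most $v/k$.

**In every round, $B\subseteq A$.** We use induction on the round. Suppose $e\in B\setminus A$. Then $y(e)>0$ and this round did not change $y(e)$, so there was a previous round. In that round $y$ was nowhere larger and had the same value at $e$. By (G2), $e$ was in the previous $B$, and by induction it was in the previous $A$. It was not rejected, so $x(e)$ is unchanged, while no value of $x$ has increased. By (G2) again, $e\in A$, a contradiction. Thus $B$ is independent in both matroids.

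**Number of rounds.** Each element is rejected at most $k$ times, and each round but the last rejects $v$-weight more than $V/k$. Also,
$$v(U)\le K\sum_i2^i|J_i|=K(k+2)V.$$
So the number of rounds is at most $1+k^2v(U)/V\le1+k^2(k+2)K$.

**Weight.** In the last round, Lemma 3 together with $B\subseteq A$ and $x\le v$ gives
$$V\le x(A)+y(B)=(x+y)(B)+x(A\setminus B)\le\Big(1+\frac1k\Big)v(B)+\frac Vk.$$
Rearranging proves the claim. ∎

## 4. Proof of Theorem 1

**Approximation.** Let $J_i$ be the answer of $\mathcal A$ at scale $i$, so that $|J_i|\ge\alpha\mu_i$. By Lemmas 4 and 2,
$$w(B)\ \ge\ \frac{k-1}{(k+1)(k+2)}\sum_i2^i|J_i|\ \ge\ \frac{k-1}{k+1}\cdot\frac{k-3}{k+2}\,\alpha\,\mathrm{OPT}\ \ge\ \Big(1-\frac7k\Big)\alpha\,\mathrm{OPT}.$$
This is at least $\alpha(1-\varepsilon)\mathrm{OPT}$.

The reduction uses no randomness. If $\mathcal A$ is randomized, the first inequality holds for all feasible answers $J_i$, so a guarantee in expectation carries over. A failure probability $\eta$ grows at most by a factor equal to the number of instances.

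**Number and size of the instances.** If $E_i\ne\emptyset$, then
$$\log w_{\min}-k<i\le\log w_{\max}-1.$$
This range contains at most $L$ integers. Clearly $|E_i|\le Kn$, and $M_j^i$ has rank at most $Kr_j$.

Also $\mu_i\le2Kr$. To see this, take a maximal common independent set $I$ of $M_1,M_2$. Every element is spanned by $I$ in $M_1$ or in $M_2$. A common independent set at scale $i$ has at most $|I|\le r$ elements of the first kind in each row, and at most $r$ of the second kind in each column.

**(a) Queries.** An independence query to $M_j^i$ is the conjunction of at most $K$ independence queries to $M_j$. A rank query is the sum of at most $K$ rank queries. So the calls to $\mathcal A$ cost at most $LK\cdot T(Kn,2Kr)$ queries.

Since $|U|\le\sum_i|J_i|\le2KrL$ and a round costs at most $2|U|$ queries, the auction costs $O(k^3K^2rL)$ independence queries. A rank oracle can answer these too.

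**(b) Streaming.** The triples of $e$ depend only on $e$ and $w(e)$. Run one copy of $\mathcal A$ per scale in parallel, starting it when its first triple appears. In each pass, when $e$ arrives, feed its triples to the corresponding copies. After the last pass, run the auction on the stored answers. This needs $O(\sum_i|J_i|)$ words and no further pass.

**(c) Communication.** Each player forms the triples of their own elements. Alice sends the messages of $\mathcal A$ for at most $L$ consecutive scales that include all her triples. If the weight range is not known in advance, she also sends the index of the first scale. At every other scale her input is empty, so Bob can produce her message himself. Bob then computes the sets $J_i$ and runs the auction. ∎

## 5. Comparison with the bounds of [DG]

**Instance size.** We have $2K\le2^{7/\varepsilon+2}$. This is at most $\gamma$ for $\varepsilon\le2^{-8}$, and is bounded by an absolute constant for larger $\varepsilon$. The proof in [DG] gives ratio $\alpha(1-O(\varepsilon))$ at blow-up $\gamma$, so their bounds are themselves understood up to a constant rescaling of $\varepsilon$.

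**Additive query cost.** We have $k^3K^2rL\le2^{O(1/\varepsilon)}\,r\max(1,\log W)=O(\gamma r\log W)$. This is below their $O(\gamma^3\varepsilon^{-3}r\log W)$.

**Multiplicative factors.** We have $L=O(\varepsilon^{-1}\log W)$, which is the factor in their streaming bound. For queries and communication, Theorem 1 displays factors that also arise in [DG] but are suppressed in their final statements. These are the $1/\varepsilon$ in the number of instances (their Lemmas 3.27 and 4.14) and the cost of simulating an oracle (their Claims 1 and 2).

For fixed $\varepsilon$ both factors are constants. They also disappear uniformly in $\varepsilon$ whenever costs grow at least linearly, meaning $\lambda T(n,r)\le T(\lambda n,\lambda r)$ for integers $\lambda\ge1$. Indeed, $2kK^2\le\gamma$ for all small $\varepsilon$, so
$$LK\cdot T(Kn,2Kr)=O\big(T(2kK^2n,\,2kK^2r)\log W\big)=O\big(T(\gamma n,\gamma r)\log W\big).$$
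The same calculation applies to $C$. Thus Theorem 1 recovers all three parts of the main theorem of [DG].
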